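\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all,cmtip]{xy}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\p}{\mathfrak p}
\newcommand{\mf}{\mathfrak}
\newcommand{\K}{\mathbb K}
\newcommand{\U}{\mathcal U}
\newcommand{\F}{\mathscr F}
\newcommand{\R}{\mathcal R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\act}{\triangleright}

\title{\bf Cochain twists of contracted quantum groups\\ by counting degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
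A theorem of Young and Zegers states that the $\kappa$-contraction of a
quantized enveloping algebra of a symmetric semisimple Lie algebra with the
restriction property is a cochain twist of an undeformed enveloping algebra,
and so carries a triangular quasi-Hopf structure. We give a short proof. The
contracted algebra is graded, and the grading confines all obstructions to the
first two orders in $1/\kappa$, where Whitehead's lemmas remove them. The
restriction property can be weakened to semisimplicity of the fixed subalgebra.
The argument also applies to $\kappa$-Poincar\'e in every dimension.
\end{abstract}

\section{Introduction}

In Drinfel'd's theory of quasi-Hopf algebras \cite{Dr}, a coproduct may be
conjugated by an invertible element $\F$ that obeys no cocycle condition, at
the price of a coassociator. Every quantized universal enveloping algebra
(QUEA) of a semisimple Lie algebra $\g$ arises from $\U\g$ by such a
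\emph{cochain twist}, and therefore inherits a triangular quasi-Hopf structure.
The usual proof rests on the vanishing of $H^2(\g,\U\g)$ and
$H^1(\g,\U\g\otimes\U\g)$, which cannot be expected for other Lie algebras.

The $\kappa$-Poincar\'e algebra is an important non-semisimple example. In
three and four dimensions it is a contraction of a semisimple QUEA
\cite{CGST,LNRT}. Young and Zegers \cite{YZ} considered such contractions for a
general symmetric decomposition $\g=\h\oplus\p$, in which $\g$ degenerates to
$\g_0=\h\ltimes\p$. Their main result, \cite[Theorem 6.1]{YZ}, is that the
contracted QUEA is a cochain twist of $\U\g_0$ whenever the decomposition has
the \emph{restriction property}. They work before the contraction. In two
successive inductions they seek an algebra isomorphism and a twist that remain
finite in the limit, and for this they introduce a contractible cohomology and
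analyse the invariants in $S(\g\oplus\g)$.

Here we contract first, and construct the bottom arrow of the following diagram
directly.
\[
\xymatrixcolsep{5pc}\xymatrix{
 & \U_\hbar\g \ar[d]^{\text{contraction}}\\
\left(\U\g_0[[1/\kappa]],\Delta_0\right)\ar[r]^{\F} &
\left(\U_\kappa(\g_0),\Delta_\kappa\right)}
\]
Give $\h$ degree $0$ and $\p$ degree $1$. After the contraction, the terms of
order $\kappa^{-n}$ in the product and the coproduct raise degree by exactly
$n$. Coassociativity allows us to reduce the obstruction at order $n$ to a pair
of linear maps
\[
\wedge^2\g_0\longrightarrow\g_0,\qquad \g_0\longrightarrow\wedge^2\g_0
\]
of degree $n$. For $n\geq3$ there are no such maps except zero, and the orders
$n=1,2$ take a few lines each. No cohomology with coefficients in an enveloping
algebra has to vanish, and no lemma of \cite{YZ} is used.

The tools are classical. Reducing obstructions to exterior powers by means of
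the Cartier complex is Drinfel'd's method \cite{Dr}. He used it, in particular,
to show that a QUEA already equipped with a coboundary $R$-matrix is a twist of
the envelope of a deformed Lie algebra \cite[Proposition 3.13]{Dr}; see also
\cite{EH}. In our situation an $R$-matrix is part of the conclusion. The
relations among the obstructions are a low-degree form of the deformation
complexes of Gerstenhaber and Schack \cite{GS} and of Markl and Shnider
\cite{MS}. What we add is that, for a $\kappa$-contraction, the grading
disposes of the reduced obstructions.

Section \ref{sec:sym} extracts the one consequence of the restriction property
that we need. Section \ref{sec:con} describes $\kappa$-contractions in terms of
the grading, and section \ref{sec:coh} collects the cohomological
preliminaries. The induction is carried out in section \ref{sec:rig}, and the
theorem of Young and Zegers is deduced in section \ref{sec:main}. Section
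\ref{sec:ex} treats $\kappa$-Poincar\'e in arbitrary dimension.

The ground field $\K$ has characteristic zero, Lie algebras are
finite-dimensional, and tensor products over power series rings are completed.
We write $\lambda=1/\kappa$.

\section{Symmetric Lie algebras and the restriction property}
\label{sec:sym}

A \emph{symmetric semisimple Lie algebra} is a semisimple Lie algebra $\g$ with
an involutive automorphism $\theta$. The eigenspaces $\h$ and $\p$ of $\theta$,
for $+1$ and $-1$ respectively, satisfy
\[
[\h,\h]\subseteq\h,\qquad[\h,\p]\subseteq\p,\qquad[\p,\p]\subseteq\h .
\]
They are orthogonal for the Killing form $B$ of $\g$, which is therefore
non-degenerate on each. A Lie algebra that has a finite-dimensional
representation with non-degenerate trace form is reductive
\cite[\S6.4, Proposition 5]{Bo}, so $\h$ is reductive.

\begin{definition}[\cite{YZ}]
The pair $(\g,\theta)$ has the \emph{restriction property} if, for every $m$,
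the projection $\g\to\p$ maps $S^m(\g\oplus\g)^\g$ onto $S^m(\p\oplus\p)^\h$.
\end{definition}

\begin{lemma}\label{lem:ss}
If $(\g,\theta)$ has the restriction property, then $\h$ is semisimple.
\end{lemma}

\begin{proof}
Take $m=2$, keep the summand $\g\otimes\g$ of $S^2(\g\oplus\g)$, and identify
$\g$ with $\g^*$ through $B$. The property then says that every $\h$-invariant
bilinear form on $\p$ extends to a $\g$-invariant bilinear form $\gamma$ on
$\g$. Any such $\gamma$ is symmetric, because $\g=[\g,\g]$ and
\[
\gamma([x,y],w)=\gamma(x,[y,w])=\gamma([w,x],y)=\gamma(w,[x,y]).
\]
If $z$ is central in $\h$, the form $B([z,x],y)$ on $\p$ is $\h$-invariant and
skew, hence zero. Thus $[z,\p]=0$, so $z$ is central in $\g$ and $z=0$. The
reductive algebra $\h$ has no centre, and is therefore semisimple.
\end{proof}

\section{Contractions and homogeneous deformations}
\label{sec:con}

\subsection{Homogeneous deformations}

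Let $\g_0=\h\ltimes\p$ be the semidirect product of a Lie algebra $\h$ with a
finite-dimensional $\h$-module $\p$, regarded as an abelian ideal. Set
$U=\U\g_0$, with its usual Hopf structure $(\mu_0,\Delta_0,\epsilon_0,S_0)$.
Placing $\h$ in degree $0$ and $\p$ in degree $1$ grades $\g_0$, $U$ and all
their tensor powers. A linear map has \emph{degree $n$} if it raises degrees by
exactly $n$.

\begin{definition}\label{def:hom}
A \emph{deformation} of $U$ is a topological Hopf algebra structure on the
$\K[[\lambda]]$-module $A=U[[\lambda]]$ that reduces to the usual one modulo
$\lambda$. Write $\sum_n\lambda^n\mu_n$ for its product and
$\Delta=\sum_n\lambda^n\Delta_n$ for its coproduct. The deformation is
\emph{homogeneous} if $\mu_n$ and $\Delta_n$ have degree $n$ for all $n$. Its
\emph{cobracket} is $\delta=(\Delta_1-\Delta_1^{\op})|_{\g_0}$, where $\op$
denotes the exchange of the two tensor factors.
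\end{definition}

We say that $\sum_n\lambda^nu_n\in A^{\otimes k}$ has \emph{weight} $w$ if each
$u_n$ has degree $w+n$. In a homogeneous deformation weights add under
multiplication and are preserved by $\Delta$. Each $A/\lambda^nA$ is graded by
weight, so the unit has weight $0$.

\subsection{$\kappa$-contractions}

Now let $\g=\h\oplus\p$ be symmetric semisimple. Its In\"on\"u--Wigner
contraction is $\g_0=\h\ltimes\p$, obtained by setting the bracket
$\p\times\p\to\h$ to zero. Order a basis of $\g$ made up of a basis of $\h$ and
a basis of $\p$. The ordered monomials identify $\U\g$ with $U$ as a vector
space, and so grade $\U\g$ by the number of letters from $\p$. Under this
identification the two coproducts agree. The product of $\U\g$ is $\mu_0$ plus
terms that lower the degree, since the bracket $\p\times\p\to\h$ removes two
letters from $\p$.

Let $\U_\hbar\g$ be a QUEA of $\g$, that is, a deformation of the Hopf algebra
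$\U\g$ on the module $\U\g[[\hbar]]$. Let $\Lambda_t$ act by $t^m$ in degree
$m$. As in \cite[Section 6]{YZ}, the \emph{$\kappa$-contraction}
$\U_\kappa(\g_0)$ is obtained by replacing each structure map $\varphi$ of
$\U_\hbar\g$ with
\[
\lim_{t\to0}\ \Lambda_t^{-1}\circ\varphi|_{\hbar=t\lambda}\circ\Lambda_t ,
\]
provided these limits exist order by order in $\lambda$.

\begin{lemma}\label{lem:hom}
Every $\kappa$-contraction is a homogeneous deformation of $U$. The coefficient
of $\lambda^n$ in a contracted structure map is the part of degree $n$ of the
coefficient of $\hbar^n$ in the original map.
\end{lemma}

\begin{proof}
Write $\varphi=\sum_{n,k}\hbar^n\varphi_{n,k}$, with $\varphi_{n,k}$ of degree
$k$. The rescaled map is $\sum_{n,k}\lambda^nt^{n-k}\varphi_{n,k}$. It has a
limit exactly when $\varphi_{n,k}=0$ for $k>n$, which is the
$\p$-contractibility of \cite{YZ}. The limit is then
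$\sum_n\lambda^n\varphi_{n,n}$, and its constant term is the corresponding
structure map of $U$.
\end{proof}

\section{Two cochain complexes}
\label{sec:coh}

For an element $u$ of a unital algebra we put $u^{(2)}=u\otimes1+1\otimes u$,
and define $u^{(k)}$ similarly with $k$ factors. The Lie algebra $\g_0$ acts on
$U^{\otimes k}$ by $x\act w=[x^{(k)},w]$. We regard $\wedge^2\g_0$ as the
submodule of skew tensors in $\g_0\otimes\g_0\subset U^{\otimes2}$.

\subsection{The Chevalley--Eilenberg complex}

For cochains $f$, $\xi$, $c$ with zero, one and two arguments, the differential
is
\begin{align*}
df(x)&=x\act f,\\
d\xi(x,y)&=x\act\xi(y)-y\act\xi(x)-\xi([x,y]),\\
dc(x,y,z)&=\textstyle\sum_{\rm cyclic}\bigl(x\act c(y,z)-c([x,y],z)\bigr).
\end{align*}
It commutes with module maps applied to the values of a cochain. On cochains of
$\g_0$ with values in $U^{\otimes k}$ it preserves the degree, so a coboundary
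of degree $n$ has a primitive of degree $n$. We use Whitehead's lemmas in their
ordinary form \cite[Section 7.8]{We}: \emph{if $\mf l$ is semisimple and $M$ is
a finite-dimensional $\mf l$-module, then $H^1(\mf l,M)=H^2(\mf l,M)=0$.}

\subsection{The Cartier complex}

Define maps $U\xrightarrow{\,b\,}U^{\otimes2}\xrightarrow{\,b\,}U^{\otimes3}$
by
\[
bu=\Delta_0u-u^{(2)},\qquad
bw=(\Delta_0\otimes\id)w+w\otimes1-(\id\otimes\Delta_0)w-1\otimes w .
\]
They are $\g_0$-module maps of degree zero, $b^2=0$, and $bU$ consists of
symmetric tensors. The next lemma is an equivariant form of the well-known
computation of the cohomology of this complex; see \cite{Dr} and
\cite[Section 5.1]{Da}, and \cite{La} for symmetric cocycles. We include a
proof.

\begin{lemma}\label{lem:split}
There are $\g_0$-module maps $s:U^{\otimes2}\to U$ and
$s:U^{\otimes3}\to U^{\otimes2}$ of degree zero such that
\[
(\id-sb)\,U\subseteq\g_0,\qquad
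(\id-bs-sb)\,U^{\otimes2}\subseteq\wedge^2\g_0 .
\]
\end{lemma}

\begin{proof}
Symmetrization $S(\g_0)\to U$ is an isomorphism of graded $\g_0$-modules and of
coalgebras. It identifies $U^{\otimes k}$ with the polynomials in $k$ vectors
of $\g_0^*$, and then
\begin{align*}
bu(x,y)&=u(x+y)-u(x)-u(y),\\
bw(x,y,z)&=w(x+y,z)+w(x,y)-w(x,y+z)-w(y,z).
\end{align*}
To avoid confusion we call the total polynomial degree the \emph{order}. It is
preserved by $b$.

The kernel of $b$ on $U$ consists of the additive polynomials, so it is $\g_0$.
We claim that the kernel on $U^{\otimes2}$ is $bU\oplus\wedge^2\g_0$. Bilinear
polynomials lie in this kernel, and the sum is direct because $bU$ is
symmetric. Suppose that $bw=0$, and let $\omega=w-w^{\op}$. Then
\[
\omega(x+y,z)-\omega(x,z)-\omega(y,z)=bw(x,y,z)-bw(x,z,y)+bw(z,x,y)=0,
\]
so $\omega\in\wedge^2\g_0$. After subtracting $\omega/2$ we may assume that $w$
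is symmetric, and also that it is homogeneous of order $m$. The operation
$(\sigma,x)*(\tau,y)=(\sigma+\tau+w(x,y),\,x+y)$ on $\K\times\g_0^*$ is then
commutative and associative. For $X=(0,x)$ and $Y=(0,y)$, the identity
$(X*X)*(Y*Y)=(X*Y)*(X*Y)$ reads
\[
(2^m-2)\,w=bu,\qquad\text{where }u(x)=w(x,x).
\]
So $w\in bU$ if $m\neq1$. If $m=1$, then $w=\ell(x)+\ell(y)$ with $\ell$
linear, and $bw=\ell(x)-\ell(z)$ forces $w=0$. This proves the claim.

The maps $b$ commute with $\mf{gl}(\g_0)$, which acts completely reducibly on
the polynomials of each order. We can therefore choose $\mf{gl}(\g_0)$-stable
decompositions
\[
U=\g_0\oplus L_1,\qquad
U^{\otimes2}=bL_1\oplus\wedge^2\g_0\oplus L_2,\qquad
U^{\otimes3}=bL_2\oplus L_3,
\]
with $b$ injective on $L_1$ and $L_2$. Let $s$ invert $b$ on $bL_1$ and $bL_2$,
and vanish on the other summands. The two operators in the statement are then
the projections onto $\g_0$ and $\wedge^2\g_0$. Finally, $s$ commutes with
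$\mf{gl}(\g_0)$, which contains both $\mathrm{ad}\,\g_0$ and the grading
operator.
\end{proof}

\section{Rigidity of homogeneous deformations}
\label{sec:rig}

In this section $A$ is a homogeneous deformation of $U=\U(\h\ltimes\p)$. We
keep $A$ fixed, and look inside it for a copy of $\g_0$ that becomes primitive
after a twist.

\subsection{Approximate twists}

Consider pairs $(j,\F)$ of the following kind. The map $j:\g_0\to A$ is linear,
preserves weights and satisfies $jx\equiv x \bmod\lambda$. The element
$\F\in A^{\otimes2}$ has weight $0$ and satisfies
$\F\equiv1\otimes1\bmod\lambda$. Write $D(u)=\F^{-1}\Delta(u)\F$. This is a
weight-preserving algebra homomorphism, congruent to $\Delta_0$ modulo
$\lambda$.

For $n\geq1$, we call $(j,\F)$ an \emph{$n$-approximation} if there are
cochains $c:\wedge^2\g_0\to U$ and $\xi:\g_0\to U^{\otimes2}$ such that, modulo
$\lambda^{n+1}$,
\begin{align}
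[jx,jy]-j[x,y]&\equiv\lambda^nc(x,y),\label{eq:c}\\
D(jx)-(jx)^{(2)}&\equiv\lambda^n\xi(x).\label{eq:xi}
\end{align}
Comparing weights shows that the \emph{errors} $c$ and $\xi$ have degree $n$.
If both vanish, then $(j,\F)$ is an $(n+1)$-approximation.

\begin{lemma}\label{lem:rel}
The errors of an $n$-approximation satisfy
\[
dc=0,\qquad d\xi=bc,\qquad b\xi=d\phi
\]
for some $\phi\in U^{\otimes3}$ of degree $n$.
\end{lemma}

\begin{proof}
Substituting \eqref{eq:c} twice into the Jacobi identity for $jx,jy,jz$ gives
$dc=0$. Next apply $D$ to \eqref{eq:c}. Modulo $\lambda^{n+1}$ the right side
becomes $\lambda^n\Delta_0c(x,y)$, and by \eqref{eq:xi} the left side becomes
$\lambda^n\bigl(c(x,y)^{(2)}+d\xi(x,y)\bigr)$. Hence $d\xi=bc$.

For the last relation, put
$\Psi=\F_{12}^{-1}\,(\Delta\otimes\id)(\F^{-1})\,(\id\otimes\Delta)(\F)\,\F_{23}$.
Coassociativity of $\Delta$ gives
\begin{equation}\label{eq:coass}
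(D\otimes\id)D(jx)\cdot\Psi=\Psi\cdot(\id\otimes D)D(jx).
\end{equation}
By \eqref{eq:xi} we have, modulo $\lambda^{n+1}$,
\begin{align*}
(D\otimes\id)D(jx)&\equiv(jx)^{(3)}
  +\lambda^n\bigl(\xi(x)\otimes1+(\Delta_0\otimes\id)\xi(x)\bigr),\\
(\id\otimes D)D(jx)&\equiv(jx)^{(3)}
  +\lambda^n\bigl(1\otimes\xi(x)+(\id\otimes\Delta_0)\xi(x)\bigr).
\end{align*}
Write $\Psi=1-\lambda\psi$, substitute into \eqref{eq:coass} and divide by
$\lambda$. This gives
\begin{equation}\label{eq:psi}
[(jx)^{(3)},\psi]\equiv\lambda^{n-1}\,b\xi(x)\mod\lambda^n .
\end{equation}
Modulo $\lambda^n$ the map $j$ is a Lie homomorphism, so it extends to an
algebra homomorphism $U[\lambda]/(\lambda^n)\to A/\lambda^nA$, where the source
has the undeformed product. This homomorphism is the identity modulo $\lambda$,
and hence an isomorphism. Under its inverse, $\psi$ becomes a polynomial
$\sum_{k<n}\lambda^k\psi_k$, and the coefficient of $\lambda^{n-1}$ in
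\eqref{eq:psi} reads $x\act\psi_{n-1}=b\xi(x)$. Take $\phi$ to be the part of
degree $n$ of $\psi_{n-1}$.
\end{proof}

Given $\beta:\g_0\to U$ and $f\in U^{\otimes2}$, both of degree $n$, we can
\emph{correct} an $n$-approximation to
$\bigl(j+\lambda^n\beta,\ \F(1+\lambda^nf)\bigr)$. This is again an
$n$-approximation. By \eqref{eq:c} and \eqref{eq:xi}, its errors are
\begin{equation}\label{eq:corr}
c+d\beta\qquad\text{and}\qquad\xi+b\beta+df .
\end{equation}

\begin{lemma}\label{lem:red}
Every $n$-approximation can be corrected so that $c$ takes values in $\g_0$ and
$\xi$ takes values in $\wedge^2\g_0$. Then $dc=0$ and $d\xi=0$. If
$\xi-\xi^{\op}$ was a coboundary before the correction, then the new $\xi$ is a
coboundary.
\end{lemma}

\begin{proof}
Take $\beta=-s\xi$ and $f=-s\phi$. Since $s$ commutes with $d$, lemma
\ref{lem:rel} shows that the new errors are
\[
c'=c-s\,d\xi=(\id-sb)\,c,\qquad
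\xi'=\xi-bs\,\xi-s\,d\phi=(\id-bs-sb)\,\xi .
\]
By lemma \ref{lem:split} they take values in $\g_0$ and $\wedge^2\g_0$. Lemma
\ref{lem:rel}, applied to the corrected pair, gives $dc'=0$ and $d\xi'=bc'=0$.
Finally, $\xi'$ is skew and $b\beta$ is symmetric, so
$2\xi'=\xi-\xi^{\op}+d(f-f^{\op})$.
\end{proof}

\subsection{Existence of the twist}

\begin{proposition}\label{prop:rig}
Suppose that $\h$ is semisimple and that the cobracket of $A$ is $\delta=dr$
for some $r\in\wedge^2\g_0$. Then there are an algebra isomorphism
$j:(U[[\lambda]],\mu_0)\to A$ and an element $\F\in A^{\otimes2}$, congruent
modulo $\lambda$ to $\id$ and $1\otimes1$ respectively, such that
\[
\Delta(ju)=\F\cdot(j\otimes j)(\Delta_0u)\cdot\F^{-1}\qquad(u\in U).
\]
\end{proposition}

\begin{proof}
The pair $jx=x$, $\F=1\otimes1$ is a $1$-approximation, for which
$\xi-\xi^{\op}=\delta$. At each order $n$ we first apply lemma \ref{lem:red},
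and then remove the remaining errors as follows. Recall that these have degree
$n$, that $\g_0$ lives in degrees $0,1$, and that $\wedge^2\g_0$ lives in
degrees $0,1,2$.

\emph{Order $n=1$.} The only possible component of $c$ is a $2$-cocycle
$\wedge^2\h\to\p$. As $H^2(\h,\p)=0$, it is the coboundary of a map
$\beta:\h\to\p$. Extend $\beta$ by zero on $\p$. Then $c=d\beta$ on all of
$\g_0$, because the other components of $d\beta$ vanish by degree, and
$b\beta=0$. Since $\delta$ is a coboundary, lemma \ref{lem:red} gives $\xi=df$
with $f$ of degree $1$. Correct by $(-\beta,-f)$.

\emph{Order $n=2$.} Here $c=0$, and the only possible component of $\xi$ is a
$1$-cocycle $\h\to\wedge^2\p$. As $H^1(\h,\wedge^2\p)=0$, it equals $df$ with
$f\in\wedge^2\p$. The ideal $\p$ acts trivially on $f$, so $\xi=df$ on all of
$\g_0$. Correct by $(0,-f)$.

\emph{Order $n\geq3$.} Both $c$ and $\xi$ vanish by degree.

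In every case \eqref{eq:corr} shows that we reach an $(n+1)$-approximation, and
$(j,\F)$ is unchanged modulo $\lambda^n$. The pairs therefore converge
$\lambda$-adically. In the limit $j$ is a Lie homomorphism and
$\Delta(jx)=\F\,(jx)^{(2)}\F^{-1}$ for all $x\in\g_0$. The extension of $j$ to
$U[[\lambda]]$ is the identity modulo $\lambda$, so it is an isomorphism. The
required equation holds because both sides are algebra homomorphisms and they
agree on $\g_0$.
\end{proof}

\subsection{The triangular quasi-Hopf structure}

Let $\F\in U^{\otimes2}[[\lambda]]$ be congruent to $1\otimes1$ and
\emph{counital}, meaning that
$(\epsilon_0\otimes\id)\F=(\id\otimes\epsilon_0)\F=1$. The \emph{twist of $U$
by $\F$} is the algebra $U[[\lambda]]$ with coproduct $\F\Delta_0\F^{-1}$,
counit $\epsilon_0$ and antipode $QS_0Q^{-1}$, where
$Q=\mu_0(\id\otimes S_0)\F$.

\begin{corollary}\label{cor:tri}
If $j$ and $\F$ as in proposition \ref{prop:rig} exist, then $A$ is isomorphic
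as a Hopf algebra to a twist of $U$, and it admits a triangular quasi-Hopf
structure.
\end{corollary}

\begin{proof}
Identify $A$ with $U[[\lambda]]$ through $j$, so that
$\Delta=\F\Delta_0\F^{-1}$. Let $\epsilon$ and $S$ be the counit and antipode
of $A$. For $x\in\g_0$, applying $\epsilon\otimes\epsilon$ to $\Delta(x)$ gives
$\epsilon(x)=2\epsilon(x)$. Hence $\epsilon=\epsilon_0$. Applying
$\epsilon\otimes\id$ and $\id\otimes\epsilon$ shows that
$u=(\epsilon\otimes\id)\F$ and $v=(\id\otimes\epsilon)\F$ are central, and
$\epsilon(u)=\epsilon(v)$. Multiplying $\F$ by the central element
$\epsilon(u)\,v^{-1}\otimes u^{-1}$ makes it counital and does not alter
$\Delta$.

Next apply $\mu_0(\id\otimes S_0)$ to $\Delta(y)\F=\F\Delta_0(y)$. Writing
$\Delta(y)=\sum y'\otimes y''$, we get $\sum y'QS_0(y'')=\epsilon(y)Q$. So
$QS_0Q^{-1}$ is a right convolution inverse of the identity, and must equal
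$S$.

Twisting by a counital invertible element takes triangular quasi-Hopf algebras
to triangular quasi-Hopf algebras \cite{Dr}. Applied to the trivial structure
on $U[[\lambda]]$, it equips $A$ with
\[
\R=\F_{21}\F^{-1},\qquad
\Phi=\F_{23}\,(\id\otimes\Delta_0)(\F)\,(\Delta_0\otimes\id)(\F^{-1})\,\F_{12}^{-1}.
\qedhere
\]
\end{proof}

\section{Twisting the $\kappa$-contractions}
\label{sec:main}

It remains to check the hypothesis on the cobracket. This is the only further
information that we take from the uncontracted algebra.

\begin{lemma}\label{lem:cob}
The cobracket of a $\kappa$-contraction is $dr_1$ for some
$r_1\in\h\wedge\p$.
\end{lemma}

\begin{proof}
As for any QUEA, the cobracket of $\U_\hbar\g$ is a $1$-cocycle
$\g\to\wedge^2\g$ \cite[Section 6.2]{CP}. Since $\g$ is semisimple, it has the
form $x\mapsto x\act r$ with $r\in\wedge^2\g$. Write $r=r_0+r_1+r_2$ according
to degree. By lemma \ref{lem:hom}, the contracted cobracket is the part of
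degree $1$ of this cocycle. The bracket of $\g$ is that of $\g_0$ plus a term
of degree $-2$. That term contributes only parts of degree at most $0$, so the
part of degree $1$ is the $\g_0$-coboundary of $r_1$.
\end{proof}

We can now prove \cite[Theorem 6.1]{YZ}, under a weaker hypothesis.

\begin{theorem}\label{thm:main}
Let $\g=\h\oplus\p$ be a symmetric semisimple Lie algebra that has the
restriction property or, more generally, for which $\h$ is semisimple. Let
$\U_\kappa(\g_0)$ be the $\kappa$-contraction of a QUEA of $\g$. Then
$\U_\kappa(\g_0)$ is isomorphic, as a Hopf algebra over $\K[[1/\kappa]]$, to
the twist of $\U\g_0$ by an invertible element $\F$ congruent to $1\otimes1$
modulo $1/\kappa$. In particular it admits a triangular quasi-Hopf structure.
\end{theorem}

\begin{proof}
By lemma \ref{lem:ss}, $\h$ is semisimple in either case. By lemmas
\ref{lem:hom} and \ref{lem:cob}, $\U_\kappa(\g_0)$ is a homogeneous deformation
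whose cobracket is a coboundary. Apply proposition \ref{prop:rig} and corollary
\ref{cor:tri}.
\end{proof}

The hypothesis is strictly weaker. For the pair $(\mf e_6,\mf f_4)$, the
$26$-dimensional module $\p$ carries an invariant cubic polynomial while
$\mf e_6$ carries none, so the restriction property fails.

We do not reprove the intermediate statements of \cite{YZ} about the
uncontracted algebra, and we do not claim that $\F$ is the limit of a twist of
$\U\g$. Avoiding those statements also avoids two problems in the arXiv
version, the only one we have consulted. First, its Lemma 3.1 fails for
$(\mf{so}(4),\mf{so}(3))$. It would express the invariant
$\epsilon_{ijk}M_{ij}P_k$ through $\g$-invariant elements of $\h\oplus\h$, and
these are all zero. Second, the proof of its Proposition 5.1 chooses a
contractible Hochschild primitive without showing that one exists.

\section{Examples: $\kappa$-Poincar\'e in any dimension}
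\label{sec:ex}

Let $\K=\mathbb C$ and $\g_0=\mf{iso}(m)=\mf{so}(m)\ltimes\mathbb C^m$, with
$m\geq2$. The $\kappa$-Poincar\'e algebra \cite{LR} is a deformation of
$\U\g_0$ with generators $M_{ij},N_i\in\h$ and $P_i,E\in\p$, where
$1\leq i,j\leq m-1$. In the presentation of \cite[Section 2]{YZ0}, with
repeated indices summed, the relations involving the $N_i$ and not the $M_{ij}$
on the left are
\begin{gather*}
[N_i,E]=P_i,\qquad[N_i,P_j]=\delta_{ij}\lambda^{-1}\sinh\lambda E,\\
[N_i,N_j]=-M_{ij}\cosh\lambda E
 +\tfrac{\lambda^2}{4}\bigl(P_kP_kM_{ij}+P_kP_{[i}M_{j]k}\bigr).
\end{gather*}
The other relations are undeformed. The generators $E$ and $M_{ij}$ are
primitive, and
\begin{align*}
\Delta P_i&=P_i\otimes e^{\lambda E/2}+e^{-\lambda E/2}\otimes P_i,\\
\Delta N_i&=N_i\otimes e^{\lambda E/2}+e^{-\lambda E/2}\otimes N_i
+\tfrac\lambda2\bigl(P_j\otimes e^{\lambda E/2}M_{ij}
-e^{-\lambda E/2}M_{ij}\otimes P_j\bigr).
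\end{align*}
The cases $m=3,4$ are the examples of \cite{YZ}, where the remaining dimensions
are left as expectations. Proposition \ref{prop:rig} does not require $A$ to be
a contraction, and this lets us treat them all.

\begin{corollary}
For every $m\geq2$, the $\kappa$-Poincar\'e algebra is isomorphic to a twist of
$\U(\mf{iso}(m))$ and admits a triangular quasi-Hopf structure.
\end{corollary}

\begin{proof}
All the formulae above respect weights when $\lambda$ has weight $-1$. The
deformation is therefore homogeneous in the basis of ordered monomials. With
$x\wedge y=x\otimes y-y\otimes x$, its cobracket is
\[
\delta E=\delta M_{ij}=0,\qquad\delta P_i=P_i\wedge E,\qquad
\delta N_i=N_i\wedge E+P_j\wedge M_{ij}.
\]
This is $dr$ for the usual $r$-matrix $r=N_k\wedge P_k$ \cite{Za,YZ0}. For
$m\geq3$ the algebra $\mf{so}(m)$ is semisimple, so proposition \ref{prop:rig}
and corollary \ref{cor:tri} apply.

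For $m=2$ we treat the first two orders by hand. The relations are even in
$\lambda$, and $\Delta_1=\frac12dr$ on $\g_0$. Hence $jx=x$,
$\F=\exp(-\lambda r/2)$ is a $2$-approximation. Exchanging the tensor factors
and sending $\lambda$ to $-\lambda$ is a ring automorphism of $A^{\otimes2}$
that fixes $\F$, $\Delta(x)$ and $x^{(2)}$ for $x\in\g_0$. So $\xi=\xi^{\op}$.
After the correction of lemma \ref{lem:red}, $c$ vanishes by degree and $\xi$
is a coboundary, which a further correction removes. The orders $n\geq3$ in
proposition \ref{prop:rig} use no hypothesis on $\h$.
\end{proof}

Borowiec, Lukierski and Pacho{\l} \cite{BLP} found that for $m=2,4$ no cochain
twist produces the coproduct in the so-called classical basis. As they note,
their result concerns one fixed algebra isomorphism with $U[[\lambda]]$. There
is no conflict, since our isomorphism $j$ is adjusted together with $\F$ at
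every order. Indeed, the term that they cannot obtain by twisting is the first
summand of $\frac12(E\otimes E^2+E^2\otimes E)=\frac16\,b(E^3)$, and terms of
the form $b\beta$ in \eqref{eq:corr} come from changing $j$.

\section{Concluding remarks}

The existence of a twist for a $\kappa$-contraction is decided at the first two
orders in $1/\kappa$. Beyond them, the corrections $\beta=-s\xi$ and $f=-s\phi$
construct it recursively with no obstruction. Semisimplicity of $\h$ enters
only through the vanishing of $H^2(\h,\p)$ and $H^1(\h,\wedge^2\p)$. When $\h$
has a centre the second group can be non-zero, as it is for $\mf{iso}(2)$,
where a symmetry of the coproduct removed the obstruction. We have not
determined whether that obstruction vanishes for every $\kappa$-contraction.

\end{document}
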